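\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,url}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coass}{Coass}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Short proofs of the criteria for flatness and injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Epstein and Yao characterized the flat modules over a commutative Noetherian ring by associated primes and torsion-freeness, and the injective modules by coassociated primes and divisibility. We prove both characterizations in full, including the tests at a single maximal ideal and the statements on faithful flatness and injective cogenerators. In each case the main implication comes from one maximality argument. The proofs invoke no local flatness criterion, completion, duality functor, primary decomposition, or secondary representation. They also extend the divisibility criteria to rings that are not reduced.
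\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian ring with total quotient ring $Q$. Flatness and injectivity are often easy to decide over $Q$, and it is natural to ask what more is needed to decide them over $R$. Epstein and Yao answered this for flatness in \cite[Theorem 2.2]{EY}, and for injectivity in \cite[Theorems 6.2 and 6.3]{EY}. For instance, $M$ is flat exactly when $M\otimes_R Q$ is $Q$-flat and $P\otimes_R M$ is torsion-free for all primes $P$. Under a finiteness hypothesis, one maximal ideal suffices.

Their proof for flatness quotes two substantial theorems: the local flatness criterion \cite[\S 22]{Mats} and the formula for associated primes under flat base change \cite[Theorem 23.2]{Mats}. Epstein and Shapiro \cite[Theorem 3.3]{ES} avoid the second in their extension to non-Noetherian rings, but that theorem does not include the test at one maximal ideal.

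The proofs for injectivity in \cite{EY} need much more. A local injectivity criterion is derived from the local flatness criterion by completion and Matlis duality. Coassociated primes of $\Hom$ modules are computed by primary decomposition, prime filtrations, and secondary representation. Divisibility is handled by dualizing the flatness theorem, and h-divisibility by a separate argument.

Here we argue directly. For flatness, we take an ideal $I$ maximal with $\Tor_1^R(R/I,M)\neq 0$. One exact sequence shows both that $I$ is prime and that, in the local situation, it is the given maximal ideal. For injectivity, we extend a map from an ideal of $R$ as far as possible \emph{inside $Q$}, and find that its domain has become an ideal of $Q$. This one step covers divisibility, h-divisibility, and the local tests. It does not need $R$ to be reduced, so the two injectivity theorems merge into one stronger statement.

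Besides the formal properties of $\Tor$, $\Ext$, and localization, we use Nakayama's lemma and the following textbook facts.
\begin{itemize}
\item A module $M$ is flat if $\Tor_1^R(R/I,M)=0$ for every ideal $I$ \cite[Theorem 7.8]{Mats}. It is injective if every map from an ideal to $M$ extends to $R$ (Baer's criterion \cite{Baer}).
\item The annihilator of a nonzero element of a module lies in an associated prime of that module \cite[Theorem 6.1]{Mats}.
\item The injective hull of a simple $R$-module is Artinian (\cite{Matlis}; see \cite[Theorem 10.2.5]{BS}). This serves only to show that coassociated primes exist.
\end{itemize}

Section~\ref{sec:flat} proves the flatness theorem. Section~\ref{sec:div} contains the extension argument, and Section~\ref{sec:coass} treats coassociated primes. Section~\ref{sec:inj} deduces the injectivity theorem, independently of the flatness theorem. Earlier ideas are credited where they are used.

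\section{Flatness criteria}\label{sec:flat}

Throughout, $R$ and $Q$ are as above, and unadorned $\otimes$, $\Hom$, $\Tor$, and $\Ext$ are over $R$. A \emph{regular element} is a non-zerodivisor of $R$, and \emph{finite} means finitely generated. A module is \emph{torsion-free} if regular elements act injectively on it; equivalently, none of its associated primes contains a regular element.

For a prime $P=(x_1,\dotsc,x_n)$ and a module $L$, write $L[P]=(0:_LP)$. There is an exact sequence
\begin{equation}\label{eq:ker}
0\ra L[P]\ra L\xrightarrow{(x_1,\dotsc,x_n)}L^n.
\end{equation}
An element of $L[P]$ survives localization at $P$ exactly when its annihilator is $P$. Hence
\begin{equation}\label{eq:ass}
P\in\Ass L\iff L[P]_P\neq 0.
\end{equation}

\begin{thm}[{\cite[Theorem 2.2]{EY}}]\label{thm:flat}
Let $M$ be any $R$-module, and write \textup{(F)} for the condition that $M\otimes Q$ be flat over $Q$. These conditions are equivalent:
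\begin{enumerate}[label=\textup{(\alph*)}]
\item $M$ is flat.
\item \textup{(F)} holds, and $\Ass(L\otimes M)\subseteq\Ass L$ for all modules $L$.
\item \textup{(F)} holds, and $L\otimes M$ is torsion-free whenever $L$ is.
\item \textup{(F)} holds, and $P\otimes M$ is torsion-free for all primes $P$.
\item \textup{(F)} holds, and $\Tor_1(R/P,M)$ is torsion-free for all primes $P$.
\end{enumerate}
If $M$ is a finite module over a Noetherian $R$-algebra $S$, and $\m$ is a maximal ideal of $R$ with $\m S$ inside the Jacobson radical $\Jac(S)$, one may add:
\begin{enumerate}
\item[\textup{(d$'$)}] \textup{(F)} holds, and $\m\otimes M$ is torsion-free over $R$.
\item[\textup{(e$'$)}] \textup{(F)} holds, and $\Tor_1(R/\m,M)$ is torsion-free over $R$.
\end{enumerate}
For arbitrary $M$, these conditions are also equivalent to one another:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ is faithfully flat.
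\item \textup{(F)} holds, and $\Ass(L\otimes M)=\Ass L$ for all modules $L$.
\item $M$ is flat, and $\Ass(L\otimes M)=\Ass L$ for all simple modules $L$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) $\implies$ (b) and (i) $\implies$ (ii): Flatness localizes, which gives (F). Tensoring \eqref{eq:ker} with $M$ and localizing at $P$ gives
\[
(L\otimes M)[P]_P\cong L[P]_P\otimes M.
\]
By \eqref{eq:ass}, this yields the inclusion, and equality if $M$ is faithfully flat.

(b) $\implies$ (c) $\implies$ (d) $\implies$ (e), and (d) $\implies$ (d$'$) $\implies$ (e$'$): Associated primes detect torsion-freeness, ideals are torsion-free, and $\Tor_1(R/I,M)$ is a submodule of $I\otimes M$ for every ideal $I$.

(e) or (e$'$) $\implies$ (a): Suppose $M$ is not flat, and choose an ideal $I$ maximal such that $T:=\Tor_1(R/I,M)\neq0$. Then $I\neq R$. For $x\notin I$, consider
\[
0\ra R/(I:x)\xrightarrow{\ x\ }R/I\ra R/(I+Rx)\ra 0.
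\]
By maximality $\Tor_1(R/(I+Rx),M)=0$, so $\Tor_1(R/(I:x),M)\ra T$ is onto. Its source is thus nonzero, and maximality forces $(I:x)=I$. The surjection is then multiplication by $x$ on $T$. We conclude that
\[
I\text{ is prime,}\qquad\text{and}\qquad xT=T\text{ for all }x\notin I.
\]
In the setting of (e$'$), $T\subseteq I\otimes M$ is a nonzero finite $S$-module. Nakayama's lemma gives $xT\neq T$ for all $x\in\m$, so $I=\m$. Under either hypothesis, therefore, $T$ is torsion-free. But then (F) gives the contradiction
\[
0\neq T\subseteq T\otimes Q\cong\Tor_1^Q(Q/IQ,M\otimes Q)=0.
\]

(ii) $\implies$ (iii): Apply (b) $\implies$ (a).

(iii) $\implies$ (i): A nonzero module $N$ has a simple subquotient $L$. By flatness, $L\otimes M$ is a subquotient of $N\otimes M$. It has an associated prime, so $N\otimes M\neq0$.
\end{proof}

\begin{cor}[{\cite[Theorem 2.3]{EY}}]
For reduced $R$, Theorem~\ref{thm:flat} holds with \textup{(F)} deleted throughout.
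\end{cor}

\begin{proof}
The ring $Q$ is then a finite product of fields, so (F) always holds.
\end{proof}

\begin{rmk*}
The observation that $T$ is both torsion and torsion-free comes from \cite{EY}. Our proof of (a) $\implies$ (b) is the Noetherian form of \cite[Lemma 3.2]{ES}. That a maximal counterexample is prime is a standard device; see \cite[\S2, Claims 1 and 2]{CI} for an $\Ext$ version. The approach to local flatness through half-exactness of $\Tor_1$ and its finiteness over $S$ is also known; see \cite{Ogus}. The saving here is that one choice of $I$ does the work of both the prime ideal test and the local flatness criterion.
\end{rmk*}

\section{Divisibility and extension of maps}\label{sec:div}

A module is \emph{divisible} if regular elements act surjectively on it. It is \emph{h-divisible} if it is an $R$-linear image of a $Q$-module, or equivalently of a free $Q$-module. Divisibility passes to quotients, so h-divisible modules are divisible.

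For an $R$-module $M$, write (E) for the condition that $\Hom(Q,M)$ be injective over $Q$. For $Q$-modules $A$ there is a natural isomorphism $\Hom_Q(A,\Hom(Q,M))\cong\Hom(A,M)$. By Baer's criterion over $Q$, condition (E) therefore says:
\begin{center}
\emph{every $R$-linear map from an ideal of $Q$ to $M$ extends to $Q$.}
\end{center}
In particular, injective modules satisfy (E). Recall also that
\begin{equation}\label{eq:ext}
\Ext^1(R/P,M)=\coker\bigl(M\ra\Hom(P,M)\bigr),
\end{equation}
where $z\in M$ is sent to the map $p\mapsto pz$.

The next proposition is a relative form of the classical test for injectivity by the vanishing of $\Ext^1(R/P,M)_P$ at all primes (see \cite[\S1]{CI}). Its proof is Baer's extension argument \cite{Baer}, carried out inside $Q$.

\begin{prop}\label{pr:extend}
Suppose that $M$ satisfies \textup{(E)}, and that $\Ext^1(R/P,M)_P=0$ for each prime $P$ containing a regular element. Then $M$ is injective.
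\end{prop}

\begin{proof}
Start with a map from an ideal of $R$ to $M$. By Zorn's lemma, it has a maximal extension $f:A\ra M$ among those defined on $R$-submodules $A$ of $Q$.

We claim that $Q/A$ is torsion-free. If not, it has an associated prime $P=(A:_Rb)$, with $b\in Q$, that contains a regular element. Apply the hypothesis and \eqref{eq:ext} to the map $P\ra M$ given by $p\mapsto f(pb)$. We obtain $s\notin P$ and $z\in M$ such that
\[
f(psb)=pz\qquad\text{for all }p\in P.
\]
Since $(A:_Rsb)=(P:s)=P$, the rule $a+rsb\mapsto f(a)+rz$ is a well-defined extension of $f$ to $A+Rsb$. As $sb\notin A$, this contradicts maximality.

By the claim, $a/w\in A$ whenever $a\in A$ and $w$ is regular. Thus $A$ is an ideal of $Q$, and $f$ extends to $Q$ by (E). Restricting to $R$ verifies Baer's criterion.
\end{proof}

\section{Coassociated primes of Hom modules}\label{sec:coass}

We use the same definition as \cite{EY}.

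\begin{defn}[Chambless \cite{Cha}]
A module $H\neq0$ is \emph{hollow} if any sum of two proper submodules is proper. For such $H$, put $P_H=\{x\in R\mid xH\neq H\}$. The set $\Coass N$ of \emph{coassociated primes} of a module $N$ consists of the $P_H$ for the hollow quotients $H$ of $N$.
\end{defn}

Hollowness shows that $P_H$ is an ideal, and its complement is multiplicatively closed, so it is prime. Since $P_H$ is finitely generated, $P_HH$ is a finite sum of proper submodules, whence $P_HH\neq H$.

The following lemma is known \cite[Theorem 1.9]{Yas}; we include a proof.

\begin{lemma}\label{lem:hollow}
Every nonzero $R$-module $N$ has a hollow quotient.
\end{lemma}

\begin{proof}
A nonzero cyclic submodule of $N$ maps onto a simple module. This map extends to a nonzero map from $N$ to the injective hull of that simple module. Replacing $N$ by its image, we may assume $N$ is Artinian.

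Choose submodules $B$ and $C\neq N$ with $B+C=N$, taking $B$ minimal among all such pairs. We show that $N/C$ is hollow. Suppose $N=U+V$, where $U,V\supseteq C$ and $V\neq N$. Then $U=(U\cap B)+C$, so $(U\cap B)+V=N$. Minimality gives $B\subseteq U$, and hence $U=N$.
\end{proof}

The next result is the part of \cite[Theorems 5.3 and 6.3]{EY} that we need; results of this kind for attached primes go back to Sharp \cite{Sharp}. We obtain the inclusion from the same sequence \eqref{eq:ker} that served for flatness.

\begin{prop}\label{pr:coass}
If $L$ is finite and $M$ is injective, then $\Coass\Hom(L,M)\subseteq\Ass L$. Equality holds if $M$ is an injective cogenerator, that is, if moreover $\Hom(X,M)\neq0$ for all modules $X\neq0$.
\end{prop}

\begin{proof}
Put $N=\Hom(L,M)$. Let $H$ be a hollow quotient of $N$, and let $P=P_H$. Applying the exact functor $\Hom(-,M)$ to \eqref{eq:ker} gives
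\[
N/PN\cong\Hom(L[P],M).
\]
If $P\notin\Ass L$, then by \eqref{eq:ass} some $s\notin P$ kills the finite module $L[P]$. Hence $sN\subseteq PN$, and $H=sH\subseteq PH\neq H$, which is absurd.

Now let $M$ be an injective cogenerator, and let $P\in\Ass L$. An embedding $R/P\hookrightarrow L$ makes $\Hom(R/P,M)$ a nonzero quotient of $N$. It is killed by $P$. Each $s\notin P$ acts injectively on $R/P$, and so surjectively on $\Hom(R/P,M)$. Both properties pass to a hollow quotient $H$, which exists by Lemma~\ref{lem:hollow}. Thus $P=P_H\in\Coass N$.
\end{proof}

\section{Injectivity criteria}\label{sec:inj}

\begin{thm}\label{thm:inj}
Let $M$ be any $R$-module, and write \textup{(E)} for the condition that $\Hom(Q,M)$ be injective over $Q$. These conditions are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M$ is injective.
\item \textup{(E)} holds, and $\Coass\Hom(L,M)\subseteq\Ass L$ for all finite $L$.
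\item \textup{(E)} holds, and $\Hom(L,M)$ is h-divisible for all torsion-free $L$.
\item \textup{(E)} holds, and $\Hom(L,M)$ is divisible for all finite torsion-free $L$.
\item \textup{(E)} holds, and $\Hom(P,M)$ is h-divisible for all primes $P$.
\item \textup{(E)} holds, and $\Hom(P,M)$ is divisible for all primes $P$.
\item \textup{(E)} holds, and $\Ext^1(R/P,M)$ is divisible for all primes $P$.
\end{enumerate}
If $\m$ is a maximal ideal and each element of $M$ is killed by a power of $\m$, one may add:
\begin{enumerate}
\item[\textup{(e$'$)}] \textup{(E)} holds, and $\Hom(\m,M)$ is h-divisible.
\item[\textup{(f$'$)}] \textup{(E)} holds, and $\Hom(\m,M)$ is divisible.
\item[\textup{(g$'$)}] \textup{(E)} holds, and $\Ext^1(R/\m,M)$ is divisible.
\end{enumerate}
For arbitrary $M$, these conditions are also equivalent to one another:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ is an injective cogenerator.
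\item \textup{(E)} holds, and $\Coass\Hom(L,M)=\Ass L$ for all finite $L$.
\item $M$ is injective, and $\Coass\Hom(L,M)=\Ass L$ for all simple $L$.
\end{enumerate}
\end{thm}

\begin{proof}
Recall that injective modules satisfy (E).

(a) $\implies$ (b) and (i) $\implies$ (ii): This is Proposition~\ref{pr:coass}.

(b) $\implies$ (d): Let $L$ be finite and torsion-free, and put $N=\Hom(L,M)$. If $xN\neq N$, take a hollow quotient $H$ of $N/xN$. Then $x\in P_H\in\Coass N\subseteq\Ass L$, so $x$ is not regular.

(a) $\implies$ (c): A torsion-free $L$ embeds in $L\otimes Q$, so the $Q$-module $\Hom(L\otimes Q,M)$ maps onto $\Hom(L,M)$.

(c) $\implies$ (e) $\implies$ (f) $\implies$ (g), (d) $\implies$ (f), and (e) $\implies$ (e$'$) $\implies$ (f$'$) $\implies$ (g$'$): Ideals are finite and torsion-free, h-divisible modules are divisible, and divisibility passes to the quotient \eqref{eq:ext}.

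(g) or (g$'$) $\implies$ (a): We check the hypothesis of Proposition~\ref{pr:extend}. Let $P$ be a prime containing a regular element, and put $T=\Ext^1(R/P,M)$. If $T$ is divisible, then $T=0$, because $PT=0$. This leaves only the case of (g$'$) with $P\neq\m$. There, choose $s\in\m\setminus P$. Every map $P\ra M$ has finitely generated image, so it is killed by a power of $s$. By \eqref{eq:ext}, $T_P=0$.

(ii) $\implies$ (iii): Apply (b) $\implies$ (a).

(iii) $\implies$ (i): A nonzero module $N$ has a simple subquotient $L$. By injectivity, $\Hom(L,M)$ is a subquotient of $\Hom(N,M)$. It has a coassociated prime, so $\Hom(N,M)\neq0$.
\end{proof}

\begin{cor}[{\cite[Theorems 6.2 and 6.3]{EY}}]
The primed conditions in Theorem~\ref{thm:inj} characterize injectivity whenever $(R,\m)\ra(S,\n)$ is a local map of Noetherian local rings and $M$ is Artinian over $S$. For any reduced $R$, condition \textup{(E)} may be deleted throughout the theorem.
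\end{cor}

\begin{proof}
In the first situation, the chain $(\n^tz)_{t\geq0}$ stabilizes for each $z\in M$. By Nakayama's lemma it stabilizes at $0$, so a power of $\m$ kills $z$. In the second, $Q$ is a finite product of fields, so all $Q$-modules are injective.
\end{proof}

\begin{rmk*}
Theorem 6.2 of \cite{EY} consists of our conditions (a), (c), (e), and (e$'$). The remaining conditions appear in their Theorem 6.3, for reduced rings only. In their closing remark, Epstein and Yao note that the extensions they know of these conditions to other rings all involve a duality functor, such as flatness of $Q\otimes M^\vee$ over $Q$, where $M^\vee$ is the dual of $M$ with respect to an injective cogenerator. Theorem~\ref{thm:inj} shows that condition (E) is enough.
\end{rmk*}

\end{document}
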